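\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\d}{{\mathrm d}}
\renewcommand{\phi}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\W}{W^{1,2}}
\newcommand{\loc}{\mathsf{loc}}
\newcommand{\LIP}{\mathsf{LIP}}
\newcommand{\BV}{\mathsf{BV}}
\newcommand{\test}{\mathsf{Test}}
\newcommand{\testv}{\mathrm{TestV}}
\newcommand{\dom}{\mathsf D}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\avr}{\mathsf{AVR}}
\newcommand{\wil}{\mathcal W}
\newcommand{\TD}{\mathrm{TD}}
\newcommand{\Hu}{\overrightarrow H}
\newcommand{\bd}{\boldsymbol\Delta}
\newcommand{\bdiv}{\mathop{\mathbf{div}}\nolimits}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Per}{Per}
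\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the sharp Willmore inequality]{A short proof of the sharp Willmore inequality\\ in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gigli and Violo recently constructed a mean curvature vector on level sets in $\RCD$ spaces and proved a sharp Willmore inequality for the level sets of electrostatic potentials. We give shorter proofs of both theorems at full strength, including the semicontinuity and rigidity statements. The whole range of exponents is deduced from the subharmonicity of the single function $|\d u|^{(N-2)/(N-1)}$, and the equality case is reduced to that of Jensen's inequality. No monotonicity formula is assumed, and we need neither quantitative monotonicity, nor rearrangements, nor the existence theory for capacitary potentials.
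\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The aim of this note is to simplify the proofs of the two main theorems of Gigli and Violo \cite{GV26}. The first provides a mean curvature vector on almost every level set of suitable functions on an $\RCD$ space $(\X,\sfd,\mm)$. The second is a sharp Willmore inequality for this vector.

Their mean curvature is defined by duality. Given a Sobolev function $u$, let $P_t$ be the perimeter measure of $\{u<t\}$ and put $e\coloneqq\nabla u/|\d u|$, with $e=0$ where $|\d u|=0$. The tangential divergence of a test vector field $v$ and the Willmore functional of $u\in\W(\X)$ are
\[
\TD(v)\coloneqq\dv v-\nabla v(e,e),\qquad
\wil(u)\coloneqq\sup_{v\in\testv(\X)}\int\Big(\TD(v)-\frac{|v|^2}2\Big)|\d u|\,\d\mm .
\]

\begin{theorem}[Mean curvature vector, {\cite[Theorem 1.1]{GV26}}]\label{thm:H}
Let $\X$ be an $\RCD(\kappa,\infty)$ space and $u\in\W(\X)$. If $\wil(u)<\infty$, there is a vector field $\Hu(u)$ with $|\Hu(u)|\in L^2(|\d u|\mm)$, unique $|\d u|\mm$-a.e., such that every $v\in\testv(\X)$ satisfies
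\begin{equation}\label{eq:parts}
\int\la\Hu(u),v\ra\,\d P_t=\int\TD(v)\,\d P_t\qquad\text{for a.e.\ }t.
\end{equation}
It represents the Willmore functional:
\begin{equation}\label{eq:energy}
\wil(u)=\frac12\int_\R\int|\Hu(u)|^2\,\d P_t\,\d t .
\end{equation}
For $u\in\dom(\Delta)\cap\LIP(\X)$, the condition $\wil(u)<\infty$ is equivalent to
\[
H(u)\coloneqq\frac{\Delta u}{|\d u|}-\frac{\la\nabla|\d u|,\nabla u\ra}{|\d u|^2}\in L^2(|\d u|\mm),
\]
and then $\Hu(u)=H(u)e$.
\end{theorem}

The second theorem is set in an $\RCD(0,N)$ space with Euclidean volume growth, meaning that $\avr(\X)\coloneqq\lim_{r\to\infty}\mm(B_r(x))/(\omega_Nr^N)>0$. We write $\sigma_N\coloneqq N\omega_N$. Let $K$ be a non-empty compact set. Its capacity $\Cp(K)$ is the infimum of $\int|\d\xi|^2\d\mm$ over all $\xi\in\W(\X)$ with $\xi\ge1$ a.e.\ near $K$. An \emph{electrostatic potential} for $K$ is a continuous harmonic function $u$ on $\X\setminus K$ which tends to $1$ at $\partial K$ and to $0$ at infinity. We set $u=1$ on $K$. Its mean curvature vector is the field $\Hu(u)$ on $\{0<u<1\}$, locally square integrable for $|\d u|\mm$, which satisfies \eqref{eq:parts} for a.e.\ $t\in(0,1)$. Its existence and uniqueness are proved in Proposition \ref{prop:reg}.

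\begin{theorem}[Sharp Willmore inequality, {\cite[Theorem 1.4]{GV26}}]\label{thm:W}
Let $\X$ be an $\RCD(0,N)$ space with $N>2$ and $\avr(\X)>0$, let $u$ be an electrostatic potential for $K$, and let $\beta\in[\frac{N-2}{N-1},1]$. Then $W_{\beta+1}(t)\coloneqq\int|\Hu(u)|^{\beta+1}\d P_t$ has a maximal lower semicontinuous representative on $(0,1)$, which satisfies
\begin{equation}\label{eq:W}
\frac{W_{\beta+1}(t)}{(N-1)^{\beta+1}}\ge(\avr(\X)\sigma_N)^{\frac\beta{N-2}}\,t^{\frac\beta{N-2}-1}\Big(\frac{\Cp(K)}{N-2}\Big)^{1-\frac\beta{N-2}}\qquad\text{for every }t\in(0,1).
\end{equation}
If $\beta>\frac{N-2}{N-1}$ and equality holds at some $t_0$, then $\{u<t_0\}$ is locally isometric to the exterior of a ball centred at the tip of an $N$-Euclidean cone over an $\RCD(N-2,N-1)$ space.
\end{theorem}

The idea of our proof is as follows. Put
\[
\gamma\coloneqq\frac{N-2}{N-1},\qquad h\coloneqq\frac{|\d u|^\gamma}u,\qquad\mu_t\coloneqq\frac{|\d u|\,P_t}{\Cp(K)} .
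\]
The $\mu_t$ are probability measures, and the $\mu_t$-average of a subharmonic function is convex in $t$. Since $|\d u|^\gamma$ is subharmonic and vanishes at infinity, the same is true of $(|\d u|^\gamma-au)^+$ for all $a\ge0$. Hence $\int(h-a)^+\d\mu_t$ is non-decreasing in $t$. Integrating in $a$, so is $\int h^q\,\d\mu_t$ for every $q\ge1$. The isoperimetric inequality bounds the first moment of $h$ from below, and Jensen's inequality bounds the others. For $q=\beta/\gamma$ these facts and H\"older's inequality give \eqref{eq:W}. If equality holds and $q>1$, then Jensen's inequality is an equality, so $h$ is constant.

\begin{remark}[Comparison with previous proofs]
The proof of Theorem \ref{thm:W} in \cite{GV26} is the only one we know in this generality. (For other approaches in the smooth case see \cite{CeMi,Wang}.) It imports from \cite{GV23} regularity estimates for harmonic functions and a family of monotonicity formulas, together with a quantitative lower bound on their derivatives which is needed for rigidity. Lemma \ref{lem:sub} and Proposition \ref{prop:mon} replace these results. Since we use no remainder term, we also never evaluate a derivative at a prescribed level.

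The sharp constant comes in \cite{GV26} from an isocapacitary inequality, whose proof uses the P\'olya--Szeg\H o inequality and a construction of capacitary potentials. Here one differential inequality for $\mm(\{u\ge t\})$ suffices. For Theorem \ref{thm:H}, the approximation by test vector fields with pointwise bounds in \cite[Lemma 2.7]{GV26} is replaced by an orthogonality argument.

Beyond standard calculus we use only Theorems \ref{thm:bochner}--\ref{thm:cone}, on which the original proof also depends. The last of these is the general characterization of truncated cones from \cite{GV23}, and it enters only in the final line of the rigidity proof. We do not treat the other results of \cite{GV26}, such as almost rigidity.
\end{remark}

\begin{remark}[Sources of the ideas]
The subharmonicity of $|\d u|^\gamma$ is due to Stein and Weiss \cite{SW} in Euclidean space. It follows on manifolds from the refined Kato inequality \cite{Yau}, and it is contained in \cite{GV23} for $\RCD$ spaces. The convexity of averages is the analogue of the classical convexity of spherical means. The moments of $h$ are the monotone quantities of \cite{C,CM,AM,AFM}, and the subharmonicity of $uh^q$ underlies those works; see also \cite{HP}. The passage from monotonicity to mean curvature by H\"older's inequality is from \cite{AM,AFM}. The idea of finding the sharp constant by comparing two volume estimates is from \cite{BFM}, and our upper volume estimate is Talenti's argument \cite{T}. From \cite{GV26} we keep the use of the Riesz theorem, the localization by functions of $u$, the regularized integration by parts, and the duality behind semicontinuity. What we have not seen elsewhere is the reduction to the endpoint exponent by truncation, and the resulting treatment of equality.
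\end{remark}

Section \ref{sec:pre} lists the results we use. Theorem \ref{thm:H} is proved in Section \ref{sec:H}. Section \ref{sec:reg} deals with the mean curvature of the potential and the semicontinuity of its energy, and Section \ref{sec:W} completes the proof of Theorem \ref{thm:W}.

\section{Preliminaries}\label{sec:pre}

We use the calculus of \cite{G18,GP} on an $\RCD(\kappa,\infty)$ space whose measure has full support. The algebra $\test(\X)$ consists of the bounded Lipschitz $f\in\dom(\Delta)$ with $\Delta f\in\W\cap L^\infty$. By heat flow regularization, every $f\in L^2\cap L^\infty$ is the a.e.\ limit of uniformly bounded test functions, which also converge in $\W$ if $f\in\W(\X)$. The space $\testv(\X)$ is spanned by the fields $f_1\nabla f_2$ with $f_1,f_2\in\test(\X)$. It is dense in $L^0(T\X)$, and its elements satisfy $|v|\in L^2\cap L^\infty$ and $\dv v,|\nabla v|\in L^2$.

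If $u\in\dom(\Delta)\cap\LIP(\X)$ and $v\in\testv(\X)$, then $|\d u|$ and $\la v,\nabla u\ra$ belong to $\W(\X)$, and
\begin{equation}\label{eq:leibniz}
|\d u|\nabla|\d u|=\Hess u(\nabla u),\qquad
\la\nabla\la v,\nabla u\ra,\nabla u\ra=\nabla v(\nabla u,\nabla u)+|\d u|\la\nabla|\d u|,v\ra ;
\end{equation}
see \cite[Sections 3.3--3.4]{G18} and \cite{DGP}. The coarea formula (\cite{Mir}, see also \cite{GH}) states that
\begin{equation}\label{eq:coarea}
\int\phi(u)\,\xi\,|\d u|\,\d\mm=\int_\R\phi(t)\int\xi\,\d P_t\,\d t
\end{equation}
for $u\in\W(\X)$ and Borel $\phi,\xi\ge0$. In particular $\{|\d u|=0\}$, and any given $\mm$-null set, is $P_t$-null for a.e.\ $t$.

In the rest of this section $\X$ is an $\RCD(0,N)$ space with $2<N<\infty$. A vector field $Z$ with $|Z|\in L^2_\loc(\Omega)$, $\Omega$ open, has \emph{measure-valued divergence} if there is a Radon measure $\bdiv Z$ with $\int\eta\,\d\bdiv Z=-\int\la\nabla\eta,Z\ra\d\mm$ for all $\eta\in\LIP_c(\Omega)$. We write $\bd w\coloneqq\bdiv\nabla w$. A function $w\in\W_\loc(\Omega)$ is \emph{subharmonic} if $\int\la\nabla\eta,\nabla w\ra\d\mm\le0$ for all non-negative $\eta\in\LIP_c(\Omega)$. Equivalently, $\bd w$ exists and is non-negative \cite{G15}.

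We use some basic facts of potential theory \cite{BB}. Harmonic functions obey the strong maximum principle, and Sobolev functions with zero gradient are locally constant. If $w$ is subharmonic, then so is $w^+$, and the Caccioppoli inequality $\int\eta^2|\d w^+|^2\d\mm\le4\int(w^+)^2|\d\eta|^2\d\mm$ holds for $\eta\in\LIP_c(\Omega)$.

\begin{theorem}[Bochner inequality, {\cite[Proposition 3.2, Theorem 3.3]{Han}}]\label{thm:bochner}
The local dimension $n$ of the tangent module is at most $N$, and every $f\in\test(\X)$ satisfies
\[
\tfrac12\bd|\d f|^2\ge\Big(|\Hess f|^2+\frac{(\Delta f-\tr\Hess f)^2}{N-n}+\la\nabla f,\nabla\Delta f\ra\Big)\mm .
\]
Where $n=N$ one has $\Delta f=\tr\Hess f$, and the quotient is read as zero.
\end{theorem}

\begin{theorem}[Gradient estimate, \cite{Jiang}]\label{thm:grad}
A positive harmonic function $u$ on $B_{2R}(x)$ is locally Lipschitz, and $|\d u|\le C_Nu/R$ a.e.\ in $B_R(x)$.
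\end{theorem}

\begin{theorem}[Isoperimetric inequality, {\cite[Theorem 1.1]{BK}}, {\cite[Theorem 2.21]{ABFP}}]\label{thm:isop}
Every bounded Borel set $E$ satisfies $\Per(E)\ge N(\omega_N\avr(\X))^{1/N}\mm(E)^{1-1/N}$.
\end{theorem}

The last result is a special case of the theorem ``from outer functional cone to outer metric cone'' of \cite{GV23} (Theorem 5.1 in the arXiv version).

\begin{theorem}[Characterization of truncated cones]\label{thm:cone}
Let $G\subset\X$ be open with non-empty bounded boundary, and let $R>0$. Suppose that $r\in C(\overline G)\cap\LIP_\loc(G)$ equals $R$ on $\partial G$ and satisfies $r>R$, $|\d r|=1$ and $\Delta r^2=2N$ in $G$. Then there is a measure preserving bijective local isometry from $G$ to $Y\setminus\overline B_R(O_Y)$, where $Y$ is the $N$-Euclidean cone, with tip $O_Y$, over an $\RCD(N-2,N-1)$ space.
\end{theorem}

\section{The mean curvature vector}\label{sec:H}

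In this section $\X$ is an $\RCD(\kappa,\infty)$ space. From now on we write $g\coloneqq|\d u|$. The density and uniqueness statements for vector fields that we need all follow from one observation.

\begin{lemma}\label{lem:zero}
Let $Z\in L^0(T\X)$. If $\la Z,v\ra$ is $\mm$-integrable with zero integral for every $v\in\testv(\X)$, then $Z=0$.
\end{lemma}

\begin{proof}
Replacing $v$ by $fv$ gives $\int f\la Z,v\ra\d\mm=0$ for all $f\in\test(\X)$, and by dominated convergence for all $f\in L^2\cap L^\infty$. Thus $\la Z,v\ra=0$ a.e., and $\testv(\X)$ is dense in $L^0(T\X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H}]
\textbf{Step 1}: \emph{representation.} Let $\mathcal H$ be the space of vector fields $Z$ with $\|Z\|^2\coloneqq\int|Z|^2g\,\d\mm<\infty$, identified when they agree $g\mm$-a.e. It is a Hilbert space, because $Z\mapsto\sqrt g\,Z$ maps it isometrically onto the fields in $L^2(T\X)$ that vanish on $\{g=0\}$. It contains $\testv(\X)$ as a dense subspace: if $Z$ is orthogonal to $\testv(\X)$, then $gZ=0$ by Lemma \ref{lem:zero}.

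Put $L(v)\coloneqq\int\TD(v)g\,\d\mm$, so that $\wil(u)=\sup_v(L(v)-\frac12\|v\|^2)$. If this is finite, optimizing over multiples of $v$ gives $L(v)^2\le2\wil(u)\|v\|^2$. By the Riesz theorem and density, $\wil(u)$ is therefore finite exactly when $L$ is represented by some $\Hu(u)\in\mathcal H$. This vector is unique, and $\wil(u)=\frac12\|\Hu(u)\|^2$, which is \eqref{eq:energy} by the coarea formula.

\textbf{Step 2}: \emph{restriction to level sets.} By the Leibniz rule, $\TD(fv)=f\,\TD(v)+\la\nabla f,v-\la v,e\ra e\ra$. Hence
\[
\int f\big(\la\Hu(u),v\ra-\TD(v)\big)g\,\d\mm=\int\big\la\nabla f,v-\la v,e\ra e\big\ra g\,\d\mm
\]
for $f\in\test(\X)$, and by approximation for $f\in\W\cap L^\infty$. For $f=\phi(u)$ with $\phi\in C^1_c(\R\setminus\{0\})$ the right-hand side vanishes, so \eqref{eq:coarea} gives \eqref{eq:parts}. Conversely, integrating \eqref{eq:parts} in $t$ shows that any element of $\mathcal H$ satisfying it represents $L$. This proves uniqueness.

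\textbf{Step 3}: \emph{the explicit formula.} Let $u\in\dom(\Delta)\cap\LIP(\X)$ and $g_\eps\coloneqq\sqrt{g^2+\eps^2}$, so that $g_\eps\nabla g_\eps=g\nabla g$. Integrate by parts in $\int(g_\eps-\eps)\dv v\,\d\mm$ and in $\int g_\eps^{-1}\la v,\nabla u\ra\Delta u\,\d\mm$. By \eqref{eq:leibniz} both produce the term $-\int\la\nabla g_\eps,v\ra\d\mm$. Eliminating it, we get
\[
\int\Big((g_\eps-\eps)\dv v-\frac{\nabla v(\nabla u,\nabla u)}{g_\eps}\Big)\d\mm
=\int\frac{\la v,\nabla u\ra}{g_\eps}\Big(\Delta u-\frac{\la\nabla g_\eps,\nabla u\ra}{g_\eps}\Big)\d\mm .
\]
The integrands are dominated by $g(|\dv v|+|\nabla v|)$ and $|v|(|\Delta u|+|\nabla g|)$. Letting $\eps\to0$ yields $L(v)=\int\la H(u)e,v\ra g\,\d\mm$. If $H(u)\in L^2(g\mm)$, Step 1 gives $\wil(u)<\infty$. If $\wil(u)<\infty$, Lemma \ref{lem:zero} applied to $g(\Hu(u)-H(u)e)$ gives $\Hu(u)=H(u)e$, and so $H(u)\in L^2(g\mm)$.
\end{proof}

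\section{Willmore energy on level sets of the potential}\label{sec:reg}

From here on $\X$, $K$ and $u$ are as in Theorem \ref{thm:W}, and $\gamma=\frac{N-2}{N-1}$. The function $u$ is continuous on $\X$, so $P_t$ is concentrated on $\{u=t\}$. By the maximum principle $0<u\le1$. On $\Omega\coloneqq\{u<1\}$, the map $u\colon\Omega\to(0,1)$ is proper, harmonic and locally Lipschitz.

Given a compact interval $I\subset(0,1)$, choose a smooth non-decreasing $\psi$ which is the identity on $I$, vanishes near $0$ and is constant near $1$. Then
\begin{equation}\label{eq:cut}
\tilde u\coloneqq\psi(u)\in\dom(\Delta)\cap\LIP_c(\X),\qquad\Delta\tilde u=\psi''(u)g^2 .
\end{equation}
Since $|\d\tilde u|\in\W(\X)$ and $I$ is arbitrary, $g\in\W_\loc\cap L^\infty_\loc(\Omega)$. By \eqref{eq:cut} it follows that $\tilde u\in\test(\X)$. Thus the coarea formula and the Bochner inequality apply to $u$ in $\Omega$. We put $H\coloneqq-\la\nabla g,e\ra/g$, with $H=0$ where $g=0$. The aim of this section is the following result.

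\begin{prop}[Mean curvature of the potential]\label{prop:reg}
The mean curvature vector of $u$ exists, is unique $g\mm$-a.e., and equals $He$. For every $p\in(1,2]$, the function $W_p(t)=\int|H|^p\d P_t$ has a lower semicontinuous representative on $(0,1)$.
\end{prop}

We need two lemmas, which are used again in Section \ref{sec:W}.

\begin{lemma}[Subharmonicity]\label{lem:sub}
The functions $g$ and $(g^\gamma-au)^+$, $a\ge0$, belong to $\W_\loc(\Omega)$ and are subharmonic. Moreover $H^2g\in L^1_\loc(\Omega)$.
\end{lemma}

\begin{proof}
Where $g>0$, let $A$ be the matrix of $\Hess u$ in an orthonormal frame whose first vector is $e$. By \eqref{eq:leibniz}, $|\nabla g|^2=\sum_iA_{1i}^2$. The Cauchy--Schwarz inequality applied to $A_{11}=\tr A-\sum_{i\ge2}A_{ii}$ gives
\[
\frac{A_{11}^2}{N-1}\le\frac{(\tr A)^2}{N-n}+\sum_{i\ge2}A_{ii}^2,
\qquad\text{hence}\qquad
|A|^2+\frac{(\tr A)^2}{N-n}\ge\frac N{N-1}A_{11}^2+2\sum_{i\ge2}A_{1i}^2 .
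\]
Since $\frac N{N-1}=2-\gamma$, and $\nabla g=0$ a.e.\ on $\{g=0\}$, Theorem \ref{thm:bochner} yields $\bdiv(g\nabla g)\ge(2-\gamma)|\nabla g|^2\mm$.

Let $g_\eps\coloneqq\sqrt{g^2+\eps^2}$, $\alpha>0$ and $0\le\eta\in\LIP_c(\Omega)$. By approximation we may test the last inequality with the bounded Sobolev function $\eta g_\eps^{\alpha-2}$. Using $g\nabla g=g_\eps\nabla g_\eps$ and $|\nabla g|\ge|\nabla g_\eps|$, we find
\[
-\int g_\eps^{\alpha-1}\la\nabla\eta,\nabla g_\eps\ra\,\d\mm\ge(\alpha-\gamma)\int\eta\,g_\eps^{\alpha-2}|\nabla g_\eps|^2\,\d\mm .
\]
Take $\alpha=1$ and let $\eps\to0$. Fatou's lemma gives $-\int\la\nabla\eta,\nabla g\ra\d\mm\ge(1-\gamma)\int\eta H^2g\,\d\mm$, which proves the claims about $g$ and $H$.

The choice $\alpha=\gamma$ shows that $g_\eps^\gamma$ is subharmonic, and hence so is $(g_\eps^\gamma-au)^+$. As $\eps\to0$, these functions converge uniformly to $(g^\gamma-au)^+$. By the Caccioppoli inequality they also converge weakly in $\W_\loc(\Omega)$, so the limit is subharmonic.
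\end{proof}

For a vector field $Z$ with $|Z|\in L^2_\loc(\Omega)$, define its flux by $F[Z](t)\coloneqq\int\la Z,e\ra\,\d P_t$. By the coarea formula, $F[Z]\in L^1_\loc(0,1)$.

\begin{lemma}[Fluxes and averages]\label{lem:flux}
The following hold.
\begin{enumerate}[label=\roman*)]
\item If $Z$ has measure-valued divergence in $\Omega$, then $F[Z]'=u_\#(\bdiv Z)$ in the sense of distributions. In particular $F[Z]\in\BV_\loc(0,1)$.
\item We have $\Cp(K)>0$, and $\mu_t\coloneqq gP_t/\Cp(K)$ is a probability measure for a.e.\ $t\in(0,1)$.
\item For $w\in\W_\loc(\Omega)$, the average $M[w](t)\coloneqq\int w\,\d\mu_t$ has a locally absolutely continuous representative, with $M[w]'=F[\nabla w]/\Cp(K)$. It is convex if $w$ is subharmonic.
\end{enumerate}
\end{lemma}

\begin{proof}
i) For $\phi\in C^\infty_c(0,1)$ we have $\phi(u)\in\LIP_c(\Omega)$, and by the coarea formula
\[
\int_0^1\phi'F[Z]\,\d t=\int\la\nabla\phi(u),Z\ra\,\d\mm=-\int\phi(u)\,\d\bdiv Z .
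\]

ii) By i), $F[\nabla u]=\int g\,\d P_t$ is a.e.\ equal to a constant $c$. Hence $\int_{\X\setminus K}g^2\d\mm=\int_\Omega g^2\d\mm=c$. For $0<\delta<\frac12$, the function $u_\delta\coloneqq\min\{1,(u-\delta)^+/(1-2\delta)\}$ is a non-constant competitor for $\Cp(K)$ with energy $c/(1-2\delta)$. So $c>0$ and $\Cp(K)\le c$.

Let $\xi$ be any competitor. After truncation we may assume that $\xi=1$ near $K$. Then $\xi-u_\delta$ is a $\W$-limit of functions in $\LIP_c(\X\setminus K)$, so harmonicity gives
\[
\int_{\X\setminus K}\la\nabla u,\nabla\xi\ra\,\d\mm=\int_{\X\setminus K}\la\nabla u,\nabla u_\delta\ra\,\d\mm=c .
\]
By the Cauchy--Schwarz inequality $\int|\d\xi|^2\d\mm\ge c$. Thus $c=\Cp(K)$.

iii) We have $cM[w]=F[w\nabla u]$. The measure $\bdiv(w\nabla u)=\la\nabla w,\nabla u\ra\mm$ is pushed forward by $u$ to $F[\nabla w]\,\d t$, so i) gives the first claim. If $w$ is subharmonic, a second application of i) gives $cM[w]''=u_\#\bd w\ge0$.
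\end{proof}

In what follows $M[w]$ always denotes the continuous representative.

\begin{proof}[Proof of Proposition \ref{prop:reg}]
Let $\tilde u$ be as in \eqref{eq:cut}. Since $|\d\tilde u|=\psi'(u)g$, the terms containing $\psi''$ cancel in $H(\tilde u)$, and $H(\tilde u)=H$ where $|\d\tilde u|>0$. By Lemma \ref{lem:sub} this function is in $L^2(|\d\tilde u|\mm)$. Theorem \ref{thm:H} applied to $\tilde u$ now shows that $He$ satisfies \eqref{eq:parts} for a.e.\ $t\in I$. If $Z$ is another mean curvature vector, then $\chi_{u^{-1}(I)}\,g\,(Z-He)=0$ by the coarea formula and Lemma \ref{lem:zero}. As $I$ is arbitrary, the first claim follows.

Put $p'\coloneqq p/(p-1)\ge2$, and fix a countable set $D\subset\LIP_c(\Omega)$ which is uniformly dense in $C_c(\Omega)$. For a.e.\ $t$ the measure $P_t$ is finite, $H\in L^2(P_t)$, and $g$ is bounded and positive $P_t$-a.e. For such $t$ the set $D$ is dense in $L^{p'}(g^{p'}P_t)$, that is, $\{g\eta:\eta\in D\}$ is dense in $L^{p'}(P_t)$. Young's inequality and its equality case give
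\begin{align*}
W_p(t)&=\sup_{\eta\in D}\int\big(-pHg\eta-(p-1)|g\eta|^{p'}\big)\d P_t\\
&=\sup_{\eta\in D}\Big(pF[\eta\nabla g](t)-(p-1)\Cp(K)\,M\big[|\eta|^{p'}g^{p'-1}\big](t)\Big).
\end{align*}
The field $\eta\nabla g$ has measure-valued divergence because $g$ is subharmonic, and $|\eta|^{p'}g^{p'-1}\in\W_\loc(\Omega)$ because $p'\ge2$. By Lemma \ref{lem:flux}, each function in the supremum is in $\BV_\loc(0,1)$. It therefore has a lower semicontinuous representative, namely the smaller of its one-sided limits. The supremum of these countably many representatives is lower semicontinuous and equals $W_p$ a.e.
\end{proof}

The function $t\mapsto\sup_{\delta>0}\essinf_{|s-t|<\delta}W_p(s)$ is the largest lower semicontinuous function that is a.e.\ at most $W_p$. By Proposition \ref{prop:reg} it equals $W_p$ a.e. This is the maximal representative in Theorem \ref{thm:W}, and we denote it by $W_p$ from now on. A continuous lower bound for $W_p$ that holds a.e.\ then holds everywhere.

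\section{Monotonicity and Willmore inequality}\label{sec:W}

\subsection{Monotonicity via truncation}

Write $c\coloneqq\Cp(K)$, $\theta\coloneqq\avr(\X)$ and $h\coloneqq g^\gamma/u$. By Lemma \ref{lem:sub} with $a=0$, the functions $g^{\gamma q}$ and $h^q$ belong to $\W_\loc\cap L^\infty_\loc(\Omega)$ for all $q\ge1$.

\begin{prop}[Monotonicity of the moments]\label{prop:mon}
For every $q\ge1$, the function $M[h^q]$ is non-decreasing on $(0,1)$.
\end{prop}

\begin{proof}
Let $a\ge0$ and $w\coloneqq(g^\gamma-au)^+$. By Lemmas \ref{lem:sub} and \ref{lem:flux}, $M[w]$ is convex. The sets $\{u<t\}$ leave every compact set as $t\to0$, and far from $K$ we have $0\le w\le(C_Nu)^\gamma$ by Theorem \ref{thm:grad}. Hence $M[w](0^+)=0$, and therefore
\[
\frac{M[w](t)}t=\int(h-a)^+\d\mu_t
\]
is non-decreasing in $t$, outside a null set. The right-hand side is continuous in $a$, so a null set that works for all rational $a$ works for all $a$. The case $q=1$ is $a=0$. For $q>1$, integrate in $a$ and use the identity $h^q=q(q-1)\int_0^\infty(h-a)^+a^{q-2}\,\d a$.
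\end{proof}

\begin{prop}[Lower bound for the first moment]\label{prop:low}
For every $t\in(0,1)$,
\[
M[h](t)\ge h_0\coloneqq(N-2)\Big(\frac{\sigma_N\theta}c\Big)^{\frac1{N-1}} .
\]
\end{prop}

\begin{proof}
We estimate $V(s)\coloneqq\mm(\{u\ge s\})\in(0,\infty)$ from both sides. Put $\rho(s)\coloneqq\int g^{-1}\d P_s$. The coarea formula gives $\int_s^{s'}\rho\le V(s)-V(s')$ for $0<s<s'<1$, so $\rho\le-V'$ a.e. By Theorem \ref{thm:isop} and the Cauchy--Schwarz inequality, for a.e.\ $s$,
\[
N^2(\omega_N\theta)^{2/N}V(s)^{2-2/N}\le P_s(\X)^2\le c\rho(s)\le-cV'(s).
\]
Set $\lambda\coloneqq\frac N{N-2}$ and $k\coloneqq N(N-2)(\omega_N\theta)^{2/N}/c$. The last inequality says that the positive non-decreasing function $V^{-1/\lambda}$ has derivative at least $k$ a.e. Hence $V(s)\le(ks)^{-\lambda}$.

On the other hand $2/\gamma=\lambda+1$, so $g^{-2}=(uh)^{-\lambda-1}$. Jensen's inequality and Proposition \ref{prop:mon} give, for a.e.\ $s<t$,
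\[
\rho(s)=c\int(sh)^{-\lambda-1}\d\mu_s\ge c\big(sM[h](s)\big)^{-\lambda-1}\ge c\big(sM[h](t)\big)^{-\lambda-1}.
\]
Consequently
\[
(ks)^{-\lambda}\ge V(s)\ge\int_s^t\rho\ge\frac c\lambda\,M[h](t)^{-\lambda-1}\,(s^{-\lambda}-t^{-\lambda}).
\]
Multiply by $s^\lambda$ and let $s\to0$. Since $\lambda-1=\frac2{N-2}$, we obtain
\[
M[h](t)^{\lambda+1}\ge\frac{ck^\lambda}\lambda=(N-2)^{\lambda+1}\Big(\frac{\sigma_N\theta}c\Big)^{\frac2{N-2}}=h_0^{\lambda+1}.\qedhere
\]
\end{proof}

\subsection{The inequality and its equality case}

\begin{proof}[Proof of Theorem \ref{thm:W}]
The representative was constructed in Section \ref{sec:reg}. Put $p\coloneqq\beta+1$ and $q\coloneqq\beta/\gamma\ge1$. By Proposition \ref{prop:mon}, $t^{-q}M[g^\beta]=M[h^q]$ is non-decreasing, so $M[g^\beta]'\ge qM[g^\beta]/t$ a.e. On $\{g>0\}$ the chain rule gives $\la\nabla g^\beta,e\ra=-\beta Hg^\beta$. By Lemma \ref{lem:flux} and H\"older's inequality, for a.e.\ $t$,
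\[
\frac1{\gamma t}\int g^p\,\d P_t\le-\int Hg^\beta\,\d P_t\le W_p(t)^{1/p}\Big(\int g^p\,\d P_t\Big)^{1-1/p}.
\]
Here $\int g^p\,\d P_t=c\,t^qM[h^q](t)$ is positive and finite. Rearranging, and then using Jensen's inequality and Proposition \ref{prop:low}, we get
\begin{equation}\label{eq:chain}
\frac{\gamma^p\,t^{p-q}}c\,W_p(t)\ge M[h^q](t)\ge M[h](t)^q\ge h_0^q .
\end{equation}
The averages are continuous and $W_p$ is the maximal representative, so \eqref{eq:chain} holds for every $t\in(0,1)$. Since $q-p=\frac\beta{N-2}-1$ and $\frac q{N-1}=\frac\beta{N-2}$, the inequality between the two ends of \eqref{eq:chain} is exactly \eqref{eq:W}.

Suppose now that $q>1$ and that equality holds at $t_0$. Then $M[h^q](t_0)=h_0^q$. By monotonicity, the last two inequalities in \eqref{eq:chain} are equalities for all $t\le t_0$. Strict convexity of $x\mapsto x^q$ gives $h=h_0$ $\mu_t$-a.e., for a.e.\ $t<t_0$. By the coarea formula, at a.e.\ point of $G\coloneqq\{u<t_0\}$ either $h=h_0$ or $g=h=0$. A Sobolev function with two values has zero gradient, so $h$ is constant on each component of $G$. It cannot vanish on a component, for then $u$ would be constant there and equal to its boundary value $t_0$. Hence $g=(h_0u)^{1/\gamma}$ a.e.\ in $G$, and
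\[
r\coloneqq(N-2)\,h_0^{-1/\gamma}\,u^{-1/(N-2)}
\]
satisfies $|\d r|=1$ in $G$. Since $r^{2-N}$ is harmonic, the chain rule gives $\Delta r^2=2N|\d r|^2=2N$. Finally, $r$ equals a constant $R>0$ on the compact set $\partial G\subset\{u=t_0\}$ and exceeds $R$ in $G$. Theorem \ref{thm:cone} concludes the proof.
\end{proof}

\end{document}
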